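# COBRA without Smoothness: Optimal Oracle Inequalities for Nonlinear Combinations of Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The COBRA method combines $M$ regression estimators by averaging the responses of the observations on which they agree. Its oracle inequality has remainder $\ell^{-2/(M+2)}$, where $\ell$ is the size of the combining sample, and requires the best combination of the estimators to be Lipschitz. We introduce a multiscale version that needs no such assumption. For every bounded distribution, it performs as well as the best Lipschitz combination, with leading constant 1 and remainder $\ell^{-2/(M+2)}$ if $M\le 3$ and $\ell^{-2/(2M-1)}$ if $M\ge 3$. These rates are minimax optimal, and improve on the rate $\ell^{-1/M}$ of Rakhlin, Sridharan and Tsybakov for every $M\geq 3$. The procedure adapts to Hölder smoothness, to the subset of useful estimators and to the degree of misspecification, and it recovers the original bound under the original assumption.

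*Index terms:* Combining estimators, Minimax regret, Misspecification, Nonparametric regression, Oracle inequality.

*2020 Mathematics Subject Classification:* 62G08, 62C20.

## 1. Introduction

A statistician who has fitted several estimators (or *machines*) to the same data will often do better by combining them than by keeping one. The theory of linear and convex combinations is well developed: for instance, the best of $M$ machines can be mimicked from $\ell$ observations at a cost of order $\log M/\ell$ (Audibert, 2007; Lecué and Rigollet, 2014). Less is known about nonlinear combinations.

Building on Mojirsheibani (1999), Biau, Fischer, Guedj and Malley (2016) proposed the nonlinear rule COBRA. It averages the responses of the observations at which all machines predict nearly the same values as at the query point. Their main theorem bounds its risk by that of the best machine plus $C\ell^{-2/(M+2)}$, and its proof gives the same comparison with $T$, the conditional expectation of the response given the outputs of the machines. The theorem assumes that $T$ is Lipschitz. Has (2023) obtained the same rate for kernel weights under the same assumption. However, $T$ depends on both the unknown distribution and the fitted machines, so this assumption can hardly be checked.

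The present article assumes nothing about $T$ and seeks to match the best *smooth function of the machines*. The Lipschitz functions alone include each machine, their convex combinations, their median and their maximum, as well as $T$ whenever the theorem above applies.

To our knowledge, the best available bounds for this problem are those of Rakhlin, Sridharan and Tsybakov (2017). For a class with entropy of order $\varepsilon^{-p}$, they obtain the remainder $\ell^{-2/(p+2)}$ if $p<2$, $\ell^{-1/2}\log \ell$ if $p=2$, and $\ell^{-1/p}$ if $p>2$. For $p>2$, they also exhibit a class with a lower bound $\ell^{-1/(p-1)}$. The rate $\ell^{-1/p}$ appears again in online regression (Rakhlin and Sridharan, 2014). For Hölder functions of order $\beta$ in $M$ variables, where $p=M/\beta$, we show that the exact rate is neither of these last two. It is
$$\ell^{-2/(p+2)}\quad\text{if } p\le 3,\qquad\qquad \ell^{-2/(2p-1)}\quad\text{if } p\ge 3 .$$
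In particular, misspecification costs nothing up to $p=3$, rather than $p=2$.

The idea is as follows. We first average the responses at the usual resolution. If a smooth function does noticeably better, it must be correlated with the residual at some finer resolution. A smooth function varies little within a small cell, so the local means of the residual must then be comparatively large. A short step in the direction of their empirical versions recovers the loss, even when these are very noisy and most cells are empty.

Several ingredients are borrowed. Smoothing residuals is the twicing of Tukey (1977), and turning a residual correlation into a gain in risk is familiar from boosting and multicalibration (Hébert-Johnson et al., 2018). Chaining along nested partitions was used in online regression by Gaillard and Gerchinovitz (2015) and Liautaud et al. (2024). Our last step is stacking (Wolpert, 1992; van der Laan et al., 2007). In the lower bound, light atoms are hidden among heavy ones, a device from distribution testing (Batu et al., 2000). Our contribution is the balance between gain and noise across resolutions, and the matching upper and lower bounds that result from it.

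Section 2 defines the estimator, gives a nonasymptotic inequality and states the main theorem. Section 3 shows that the remainder is optimal, and that it improves when the design is known. All proofs are gathered in the Supplementary Material.

## 2. The combined estimator

### 2.1. Notation

We observe independent copies of a pair $(\mathbf X,Y)\in\mathbb R^d\times\mathbb R$, with regression function $r^\star(\mathbf x)=\mathbb E[Y|\mathbf X=\mathbf x]$. A first subsample $\mathcal D_k$ is used to build the machines $\mathbf r_k=(r_{k,1},\dots,r_{k,M})$. A second one, $\mathcal D_\ell=\{(\mathbf X_i,Y_i)\}_{i\le \ell}$ with $\ell\ge3$, is used to combine them. As in Biau et al. (2016), $M$ is fixed, and $Y$ and the machines are bounded by a known constant. After rescaling,
$$|Y|\le 1,\qquad |r_{k,m}|\le 1,\quad m=1,\dots,M. \tag{2.1}$$
We work conditionally on $\mathcal D_k$. No constant depends on $\mathcal D_k$, so all bounds may be integrated with respect to it.

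The risk of a function $g$ of the machines is
$$\mathcal R(g)=\mathbb E_{\mathbf X}|g(\mathbf r_k(\mathbf X))-r^\star(\mathbf X)|^2,$$
and we identify $r_{k,m}$ with the $m$-th coordinate function.

For a nonempty $S\subset\{1,\dots,M\}$ of size $s$, let $\mathbf Z=(r_{k,m}(\mathbf X))_{m\in S}$, and define $\mathbf Z_i$ likewise. Let $\nu$ be the law of $\mathbf Z$, let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu)$, and set $T_S(\mathbf Z)=\mathbb E[Y|\mathbf Z]$. We write $T$ when $S=\{1,\dots,M\}$. If $g$ involves only the machines in $S$, then
$$\mathcal R(g)=\mathcal R(T_S)+\|g-T_S\|^2. \tag{2.2}$$

For $\beta>0$ and $L\ge1$, the class $\mathcal H_S(\beta,L)$ consists of the functions $f:[-1,1]^s\to[-1,1]$ that are $\lceil\beta\rceil-1$ times continuously differentiable, and whose partial derivatives of that order are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$. The case $\beta=1$ is that of $L$-Lipschitz functions.

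Fix a degree $q\ge0$; the choice $q=0$ suffices for Lipschitz combinations. Let $I_1,I_2,I_3$ be disjoint subsets of $\{1,\dots,\ell\}$ of size $h=\lfloor\ell/3\rfloor\ge \ell/5$, and put $J=1+\lceil2\log_2\ell\rceil$.

Let $\Pi_0,\Pi_1,\dots$ be the nested dyadic partitions of $[-1,1]^s$, so that $\Pi_j$ has $2^{js}$ cubes. Two observations fall in the same cube when the machines in $S$ agree on them after rounding. For $A\in\Pi_j$ with center $\mathbf c_A$, let
$$\phi_A(\mathbf z)=D^{-1/2}\big((2^j(\mathbf z-\mathbf c_A))^{\gamma}\big)_{|\gamma|\le q},\qquad D=\tbinom{s+q}{q},$$
be the vector of rescaled monomials. Its Euclidean norm is at most 1 on $A$. The estimator is built in three steps.

1. **Coarse collectives.** For each $S$ and $0\le a\le J$, let $\mathcal C_{S,a}$ be the set of functions bounded by 2 that are polynomials of degree at most $q$ on each cube of $\Pi_a$. Let $\tilde T_{S,a}$ be a least squares fit over $\mathcal C_{S,a}$ on $I_1$.

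2. **Fine corrections.** For $a<j\le J$ and $A\in\Pi_j$, let $N_A$ be the number of $i\in I_2$ with $\mathbf Z_i\in A$. With $0/0=0$, set
$$\hat{\mathbf u}_A=\frac1{N_A}\sum_{i\in I_2:\ \mathbf Z_i\in A}\big(Y_i-\tilde T_{S,a}(\mathbf Z_i)\big)\phi_A(\mathbf Z_i),\qquad g_{S,a,j}(\mathbf z)=\hat{\mathbf u}_A\cdot\phi_A(\mathbf z)\quad(\mathbf z\in A).$$

3. **Combination.** Let $\hat T$ be a least squares fit on $I_3$ over the convex hull of the $M$ machines, the functions $\tilde T_{S,a}$ and the functions $\tilde T_{S,a}+g_{S,a,j}$.

Ties are broken by any measurable rule. For $q=0$, the function $\tilde T_{S,a}+g_{S,a,j}$ has a simple description. It averages the responses in $I_2$ on which the machines unanimously agree with the query point at resolution $j$, and it falls back on resolution $a$ if there are none.

### 2.2. Theoretical performance

We first explain why the original rule has to be modified. Denote by $T_n$ the COBRA estimator with threshold $\varepsilon$. It averages the $Y_i$ in $\mathcal D_\ell$ such that $|r_{k,m}(\mathbf X_i)-r_{k,m}(\mathbf x)|\le\varepsilon$ for all $m$, and returns 0 if there are none.

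**Proposition 2.1.** *For every $M$, $\ell$ and deterministic $\varepsilon>0$, there are machines and a distribution satisfying (2.1) such that*
$$\mathbb E\,\mathcal R(T_n)\ge\min_m\mathcal R(r_{k,m})+1/16 .$$

Thus the Lipschitz assumption cannot simply be deleted from the theorem of Biau et al. (2016).

The next inequality describes the effect of the corrections. From now on, $C$ and $c$ are positive constants that depend only on $M$, $q$ and $\beta$, and may change from line to line. We put
$$\rho_j=L2^{-j\beta},\qquad v_j=2^{js}/\ell .$$

**Proposition 2.2.** *Assume (2.1). Let $\beta\le q+1$ and $0\le a\le b\le J$. Let $w_{a+1},\dots,w_b$ be deterministic positive weights with sum at most $1/2$. Then, for every $f\in\mathcal H_S(\beta,L)$,*
$$\begin{aligned}
\mathbb E\Big\|\tilde T_{S,a}+\sum_{j=a+1}^bw_jg_{S,a,j}-T_S\Big\|^2\le{}&\|f-T_S\|^2+C\Big[v_a+\rho_a^2+\rho_b\|f-T_S\|\\
&+\sum_{j=a+1}^b\frac{\rho_j^2(1+v_j)}{w_j}+\Big(\sum_{j=a+1}^bw_j\min(1,v_j)^{1/2}\Big)^2\Big].
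\end{aligned}$$

The terms $v_a+\rho_a^2$ are the usual variance and squared bias. The third term accounts for the resolutions beyond $b$. The last two are the cost of taking too short and too long a step, respectively.

To state the optimized bound, define, for $t\in(0,1]$ and $\Delta\in[0,1]$,
$$\psi_p^\circ(t,\Delta)=t^{\frac2{p+2}}+\begin{cases}0,&p<4,\\ t^{1/3}\log^{4/3}(2+\Delta t^{-1/6}),&p=4,\\ (t\Delta^{p-4})^{\frac1{p-1}},&p>4,\end{cases}$$
and
$$\psi_p(t,\Delta)=\psi_p^\circ(t,\Delta)+\mathbf 1_{\{p>3\}}\,(t^2\Delta^{2p-4})^{\frac1{2p-1}}.$$
The following theorem is our main result.

**Theorem 2.1.** *Assume only (2.1). For every nonempty $S$, every $\beta\in(0,q+1]$ and every $L\ge1$,*
$$\mathbb E\,\mathcal R(\hat T)\le\inf_{f\in\mathcal H_S(\beta,L)}\mathcal R(f)+C\,\psi_p(t,\Delta), \tag{2.3}$$
*where*
$$p=|S|/\beta,\qquad t=\min(1,L^p/\ell),\qquad \Delta=\inf_{f\in\mathcal H_S(\beta,L)}\|f-T_S\|\le1 .$$
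*In particular, the remainder is at most $Ct^{2/(p+2)}$ if $p\le3$, and at most $Ct^{2/(2p-1)}$ if $p\ge3$. Moreover,*
$$\mathbb E\,\mathcal R(\hat T)\le\min_m\mathcal R(r_{k,m})+C\,\frac{\log^2\ell}{\ell}. \tag{2.4}$$

The estimator uses no knowledge of $S$, $\beta$, $L$ or $\Delta$, and the theorem contains the original bound as a special case. Indeed, suppose that $T$ is Lipschitz on the range of $\mathbf r_k$, as in Biau et al. (2016). It then extends to a Lipschitz function from $[-1,1]^M$ to $[-1,1]$. Hence $\Delta=0$, and (2.3) gives
$$\mathbb E\,\mathcal R(\hat T)\le\mathcal R(T)+C(L^M/\ell)^{\frac2{M+2}},\qquad\text{with }\ \mathcal R(T)\le\min_m\mathcal R(r_{k,m}).$$
For $M\le3$, the same remainder now holds against the best Lipschitz combination with no assumption on $T$. If a good combination involves only $s$ machines, then $s$ replaces $M$ in the exponent.

Inequality (2.4) is a by-product of stacking and is not claimed as new. It shows that the nonlinear guarantee costs only a logarithmic factor in the comparison with the best machine.

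For $p>2$, Theorem 5 of Rakhlin et al. (2017) gives the remainder $\max\{\ell^{-2/(p+2)},\min(\Delta^2,\ell^{-1/p})\}$, and those authors introduced the study of the dependence on $\Delta$. Their result covers all classes with a given entropy, whereas ours uses the local structure of Hölder functions. The worst-case remainders for Lipschitz combinations compare as follows.

| $M$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Rakhlin et al. (2017) | $\ell^{-1/2}\log\ell$ | $\ell^{-1/3}$ | $\ell^{-1/4}$ | $\ell^{-1/5}$ | $\ell^{-1/6}$ |
| Theorem 2.1 (optimal) | $\ell^{-1/2}$ | $\ell^{-2/5}$ | $\ell^{-2/7}$ | $\ell^{-2/9}$ | $\ell^{-2/11}$ |

## 3. Optimality of the remainder term

For the lower bounds, take $\mathbf X\in[-1,1]^M$ and let the machines be its coordinates. They need no training, so $\mathcal D_\ell$ is the whole sample. Write $\mathcal H=\mathcal H_{\{1,\dots,M\}}(\beta,L)$, and define
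$$V_\ell(\Delta)=\inf_{\hat g}\ \sup\Big\{\mathbb E\,\mathcal R(\hat g)-\inf_{f\in\mathcal H}\mathcal R(f)\Big\}.$$
The infimum is over all estimators. The supremum is over all distributions with $|Y|\le1$ and $\inf_{f\in\mathcal H}\|f-T\|\le\Delta$. The choice $\Delta=1$ imposes no restriction, and gives the minimax regret of $\mathcal H$. Let $V^\circ_\ell(\Delta)$ be the same quantity when the estimator is also given the law $\nu$.

**Theorem 3.1.** *Let $\beta>0$, $p=M/\beta$, $1\le L^p\le\ell$, $t=L^p/\ell$ and $\Delta\in[0,1]$. If $p\ne4$, then*
$$c\,\psi_p(t,\Delta)\le V_\ell(\Delta)\le C\,\psi_p(t,\Delta),\qquad c\,\psi^\circ_p(t,\Delta)\le V^\circ_\ell(\Delta)\le C\,\psi^\circ_p(t,\Delta).$$
*If $p=4$, the upper bounds hold as stated, and the lower bounds hold with the logarithmic factor deleted. In particular, for every $M$, $\beta$ and fixed $L$,*
$$V_\ell(1)\asymp\max\Big\{\ell^{-\frac{2\beta}{M+2\beta}},\ \ell^{-\frac{2\beta}{2M-\beta}}\Big\}.$$

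Thus $\hat T$ is optimal at every level of misspecification, apart from a possible logarithmic factor when $p=4$. We do not determine that factor. It affects neither $V_\ell(0)$ nor $V_\ell(1)$.

The theorem also shows that, for $p>3$, ignorance of the design has a polynomial cost. When $\nu$ is known, the worst-case rate is $\max\{\ell^{-2/(p+2)},\ell^{-1/(p-1)}\}$, again up to a logarithm at $p=4$. No such effect occurs in the well-specified case $\Delta=0$, where both rates equal that of Stone (1982).

---

# Supplementary Material

## A. Proofs

### A.1. Proof of Proposition 2.1

Let all the machines be equal to the first coordinate $X_1$, truncated to $[-1,1]$.

Suppose that $\varepsilon>1/2$. Take $Y=X_1$ uniform on $\{-1/4,1/4\}$. The machines have zero risk. The estimator $T_n$ is the sample mean, whose risk is at least $1/16$.

Suppose that $\varepsilon\le1/2$. Let $X_1$ take the values $-\varepsilon,0,\varepsilon$ with probabilities $1/4,1/2,1/4$. Let $Y=-1$ if $X_1=0$, and $Y=1$ otherwise. The machines have risk $1+\varepsilon^2/2\le36/32$. The expectation of $T_n$ is $0$ at the point $0$, and is $-\frac13(1-4^{-\ell})\le-\frac14$ at $\pm\varepsilon$. By Jensen's inequality,
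$$\mathbb E\,\mathcal R(T_n)\ge\tfrac12+\tfrac12\big(\tfrac54\big)^2=\tfrac{41}{32}.$$
The difference is at least $5/32$. ∎

### A.2. Proof of Proposition 2.2

We need two known lemmas. The first is Lemma 4.1 of Györfi et al. (2002).

**Lemma A.1.** *If $N$ is binomial with parameters $h$ and $\theta>0$, then $\mathbb E[\mathbf 1_{\{N>0\}}/N]\le2/((h+1)\theta)$.*

The second is a stability bound of the type found in Koren and Levy (2015) and Gonen and Shalev-Shwartz (2018). We include its proof.

**Lemma A.2.** *Let $\mathcal C$ be a compact convex subset of a space of functions of dimension at most $K$. Assume that $Y$ and the elements of $\mathcal C$ are bounded by $B$. A least squares fit $\hat g$ over $\mathcal C$, based on $h$ independent copies of $(\mathbf Z,Y)$, satisfies*
$$\mathbb E|Y-\hat g(\mathbf Z)|^2\le\min_{g\in\mathcal C}\mathbb E|Y-g(\mathbf Z)|^2+\frac{16B^2K}{h+1}.$$

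*Proof.* Take $h+1$ observations. Let $\bar g$ be a fit on all of them, and let $\hat g_i$ be the fit without the $i$-th. Put
$$e_i=|Y_i-\hat g_i(\mathbf Z_i)|^2-|Y_i-\bar g(\mathbf Z_i)|^2,\qquad \mathbf d=\big((\hat g_i-\bar g)(\mathbf Z_j)\big)_{j\le h+1}.$$
By convexity of $\mathcal C$, the total squared error of $\hat g_i$ exceeds that of $\bar g$ by at least $|\mathbf d|^2$. By optimality of $\hat g_i$ on the other $h$ points, it exceeds it by at most $e_i$.

Let $H$ be the orthogonal projector of $\mathbb R^{h+1}$ onto the span of the evaluation vectors of $\mathcal C$. Since $H\mathbf d=\mathbf d$,
$$|\mathbf d|^2\le e_i\le4B|d_i|\le4B\sqrt{H_{ii}}\,|\mathbf d| .$$
Hence $e_i\le16B^2H_{ii}$, and $\sum_ie_i\le16B^2K$. For any fixed $g\in\mathcal C$, it follows that
$$\sum_i|Y_i-\hat g_i(\mathbf Z_i)|^2\le\sum_i|Y_i-g(\mathbf Z_i)|^2+16B^2K.$$
Take expectations and divide by $h+1$. ∎

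We now prove the proposition. Write $\tilde T=\tilde T_{S,a}$, $g_j=g_{S,a,j}$ and $u=T_S-\tilde T$. Sums over $j$ run from $a+1$ to $b$, and sums over $A$ run over the cubes of $\Pi_j$ with positive mass. Let $\mathbb E_2$ denote expectation over the observations in $I_2$, given those in $I_1$. Define
$$\mathbf u_A=\mathbb E_2[u(\mathbf Z)\phi_A(\mathbf Z)\,|\,\mathbf Z\in A],\qquad \pi_A=1-(1-\nu(A))^h,\qquad\Gamma_j=\sum_A\nu(A)\pi_A|\mathbf u_A|^2,$$
where $\mathbf Z$ is independent of the sample. Note that $\pi_A=\mathbb P(N_A>0)$.

**Gain from the corrections.** Given $N_A\ge1$, the vector $\hat{\mathbf u}_A$ is an average of $N_A$ independent vectors with mean $\mathbf u_A$ and norm at most 3. Therefore
$$\mathbb E_2\langle u,g_j\rangle=\sum_A\nu(A)\,\mathbf u_A\cdot\mathbb E_2\hat{\mathbf u}_A=\Gamma_j .$$
Write $g_j=\bar g_j+\eta_j$, where $\bar g_j=\mathbf 1_{\{N_A>0\}}\mathbf u_A\cdot\phi_A$ on $A$. Since $|\phi_A|\le1$ on $A$, we have $\mathbb E_2\|\bar g_j\|^2\le\Gamma_j$. By Lemma A.1,
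$$\mathbb E_2\|\eta_j\|^2\le9\sum_A\nu(A)\,\mathbb E\frac{\mathbf 1_{\{N_A>0\}}}{N_A}\le C\min(1,v_j).$$

Since $\sum_jw_j\le1/2$, the Cauchy–Schwarz inequality gives $\mathbb E_2\|\sum_jw_j\bar g_j\|^2\le\frac12\sum_jw_j\Gamma_j$. Applying Minkowski's inequality to the $\eta_j$, we get
$$\mathbb E_2\Big\|\sum_jw_jg_j\Big\|^2\le\sum_jw_j\Gamma_j+C\Big(\sum_jw_j\min(1,v_j)^{1/2}\Big)^2 .$$
Expanding the square then yields
$$\mathbb E_2\Big\|u-\sum_jw_jg_j\Big\|^2\le\|u\|^2-\sum_jw_j\Gamma_j+C\Big(\sum_jw_j\min(1,v_j)^{1/2}\Big)^2. \tag{A.1}$$

**Correlation of the residual with $f$.** On each cube of $\Pi_j$, let $f_j$ be a best uniform approximation of $f$ by a polynomial of degree at most $q$. Comparison with the zero polynomial and with a Taylor polynomial gives
$$\|f-f_j\|_\infty\le\min(1,C_0\rho_j),$$
where $C_0$ depends only on $M$ and $\beta$. In particular, $f_a\in\mathcal C_{S,a}$.

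On $A\in\Pi_j$, the difference $f_j-f_{j-1}$ is a polynomial of degree at most $q$, bounded by $C\rho_j$. Rescale $A$ to $[-1,1]^s$ and use the equivalence of norms on this space of polynomials. We find that $f_j-f_{j-1}=\theta_A\cdot\phi_A$ on $A$, with $|\theta_A|\le C\rho_j$. Thus
$$\langle u,f_j-f_{j-1}\rangle=\sum_A\nu(A)\,\theta_A\cdot\mathbf u_A\le C\rho_j\,\Gamma_j^{1/2}\Big(\sum_A\frac{\nu(A)}{\pi_A}\Big)^{1/2}.$$
Now $\pi_A\ge1-e^{-h\nu(A)}\ge h\nu(A)/(1+h\nu(A))$, so that $\sum_A\nu(A)/\pi_A\le1+2^{js}/h\le1+5v_j$. Consequently,
$$2\langle u,f_j-f_{j-1}\rangle\le w_j\Gamma_j+C\,\frac{\rho_j^2(1+v_j)}{w_j}. \tag{A.2}$$

**Coarsest and finest resolutions.** Let $\mathcal E=\|u\|^2-\min_{g\in\mathcal C_{S,a}}\|g-T_S\|^2$. Lemma A.2, with $K=D2^{as}$ and $B=2$, gives $\mathbb E\,\mathcal E\le Cv_a$.

Put $x=\|f_a-\tilde T\|$, $y=\|f-\tilde T\|$ and $e=C_0\rho_a$, so that $x\le y+e$. The midpoint of $\tilde T$ and $f_a$ belongs to $\mathcal C_{S,a}$. Hence $\|u-(f_a-\tilde T)/2\|^2\ge\|u\|^2-\mathcal E$, that is,
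$$2\langle u,f_a-\tilde T\rangle\le2\mathcal E+x^2/2\le2\mathcal E+(y+e)^2/2 .$$
Since $\|u\|\le\|f-T_S\|+y$ and $\rho_b\le\rho_a$, we also have
$$2\langle u,f-f_b\rangle\le2C_0\rho_b\|f-T_S\|+2ye .$$

**Conclusion.** We start from the identities
$$\|u\|^2-\|f-T_S\|^2=2\langle u,f-\tilde T\rangle-y^2,\qquad f-\tilde T=(f_a-\tilde T)+\sum_j(f_j-f_{j-1})+(f-f_b).$$
Insert (A.2) and the two bounds just obtained, and note that $(y+e)^2/2+2ye-y^2\le5e^2$. This gives
$$\|u\|^2-\sum_jw_j\Gamma_j\le\|f-T_S\|^2+2\mathcal E+5e^2+2C_0\rho_b\|f-T_S\|+C\sum_j\frac{\rho_j^2(1+v_j)}{w_j}.$$
Substitute this in (A.1) and take the expectation over $I_1$. ∎

### A.3. Proof of Theorem 2.1

Step 3 of the construction involves at most $M+2^M(J+1)^2$ functions, all bounded by 5. Apply Lemma A.2 conditionally on $I_1\cup I_2$. For every element $g$ of their convex hull that does not depend on $I_3$,
$$\mathbb E\,\mathcal R(\hat T)\le\mathbb E\,\mathcal R(g)+C\log^2\ell/\ell. \tag{A.3}$$
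This proves (2.4).

If $L^p>\ell$, then $\psi_p\ge1$ and (2.3) is immediate. So assume that $t=L^p/\ell\le1$, and write $\psi=\psi_p(t,\Delta)$ and $\delta=t^{1/(p+2)}$. Then
$$v_j=t\rho_j^{-p},\qquad\delta^2\le\psi\le C,\qquad \log^2\ell/\ell\le C\psi .$$
The function on the left of Proposition 2.2 lies in the convex hull of Step 3. By (2.2) and (A.3), it suffices to choose $a$, $b$ and the weights so that the bracket in that proposition is at most $C\psi$, with $\Delta$ in place of $\|f-T_S\|$. We may then let $\|f-T_S\|$ tend to $\Delta$.

**Choice of the resolutions.** Put $\rho_*=\min(\delta,\psi/\Delta)$, with $\psi/0=\infty$. Note that $\delta^2\le\rho_*\le\delta$. Let $a$ and $b$ be the least nonnegative integers such that $\rho_a\le\delta$ and $\rho_b\le\rho_*$. Since $\rho_0=L\ge1$, we have $\rho_a\ge2^{-\beta}\delta$ and $\rho_b\ge2^{-\beta}\rho_*$. Therefore
$$v_a+\rho_a^2+\rho_b\Delta\le C\psi .$$
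If $b\ge1$, then $\rho_{b-1}>\delta^2$, and
$$2^{(b-1)s}=(L/\rho_{b-1})^p\le L^p\delta^{-2p}\le\ell/t\le\ell^2.$$
Thus $b\le J$, as required.

If $b=a$, there is nothing more to prove. Assume that $b>a$, in which case $\rho_*=\psi/\Delta$.

**Three geometric sums.** With $j$ running from $a+1$ to $b$, set
$$\Sigma_0=\sum_j\rho_jv_j^{-1/4},\qquad\Sigma_1=\sum_j\rho_jv_j^{1/4},\qquad\Sigma_2=\sum_j\rho_jv_j^{1/2}.$$
We claim that
$$\Sigma_0\le C\psi^{1/4},\qquad\Sigma_1\le C\psi^{3/4},\qquad\Sigma_2\le C\psi^{3/4}. \tag{A.4}$$
For each fixed $\gamma>0$, we have $\sum_j\rho_j^\gamma\le C\delta^\gamma$ and $\sum_j\rho_j^{-\gamma}\le C\rho_*^{-\gamma}$. First,
$$\Sigma_0\le Ct^{-1/4}\delta^{1+p/4}=C\delta^{1/2}\le C\psi^{1/4}.$$

Next, $\Sigma_1=t^{1/4}\sum_j\rho_j^{1-p/4}$, and there are three cases.

- If $p<4$, then $\Sigma_1\le Ct^{1/4}\delta^{1-p/4}=C\delta^{3/2}\le C\psi^{3/4}$.
- If $p=4$, then $\Sigma_1=t^{1/4}(b-a)\le Ct^{1/4}\log(2+\Delta/\delta)\le C\psi^{3/4}$, because $\delta/\rho_*\le\Delta/\delta$.
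- If $p>4$, then $\Sigma_1\le Ct^{1/4}(\Delta/\psi)^{(p-4)/4}\le C\psi^{3/4}$, because $t\Delta^{p-4}\le\psi^{p-1}$.

Finally, $\Sigma_2=t^{1/2}\sum_j\rho_j^{1-p/2}$, and there are two cases.

- If $p\le3$, then $\rho_j^{1-p/2}\le\delta^{(3-p)/2}\rho_j^{-1/2}$. Since $\rho_*\ge\delta^2$, we get $\Sigma_2\le Ct^{1/2}\delta^{(3-p)/2}\delta^{-1}=C\delta^{3/2}\le C\psi^{3/4}$.
- If $p>3$, then $\Sigma_2\le Ct^{1/2}(\Delta/\psi)^{(p-2)/2}\le C\psi^{3/4}$, because $t^2\Delta^{2p-4}\le\psi^{2p-1}$.

This proves (A.4).

**Choice of the weights.** Take
$$w_j=\lambda\,\psi^{-1/4}\rho_j\max(v_j^{-1/4},v_j^{1/2}).$$
By (A.4) and $\psi\le C$, we have $\sum_jw_j\le\lambda\psi^{-1/4}(\Sigma_0+\Sigma_2)\le C\lambda$. Fix $\lambda$, depending only on $M$, $q$ and $\beta$, so that this is at most $1/2$. Treating the cases $v_j\le1$ and $v_j>1$ separately, we obtain
$$\sum_jw_j\min(1,v_j)^{1/2}\le\lambda\psi^{-1/4}(\Sigma_1+\Sigma_2)\le C\psi^{1/2}$$
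and
$$\sum_j\frac{\rho_j^2(1+v_j)}{w_j}\le\frac2\lambda\psi^{1/4}(\Sigma_1+\Sigma_2)\le C\psi .$$
This proves (2.3).

The simplified bounds follow from $\Delta\le1$. Indeed, for $p>3$ the exponents $2/(p+2)$ and $1/(p-1)$ are both strictly larger than $2/(2p-1)$, which also absorbs the logarithm at $p=4$. At $p=3$ the two simplified bounds coincide. ∎

### A.4. Proof of Theorem 3.1

**Upper bounds.** Take $q=\lceil\beta\rceil-1$. The bound on $V_\ell(\Delta)$ follows from Theorem 2.1, since $\psi_p$ is nondecreasing in $\Delta$.

Suppose now that $\nu$ is known. In the definition of $\hat{\mathbf u}_A$, replace the denominator $N_A$ by $h\nu(A)$. On cubes of positive mass,
$$\mathbb E_2\hat{\mathbf u}_A=\mathbf u_A,\qquad\mathbb E_2|\hat{\mathbf u}_A-\mathbf u_A|^2\le\frac9{h\nu(A)}.$$
The proof in Section A.2 then applies with $\pi_A$ and $\mathbf 1_{\{N_A>0\}}$ both replaced by 1. We now have $\mathbb E_2\|\eta_j\|^2\le45v_j$ and $\sum_A\nu(A)/\pi_A=1$. So Proposition 2.2 holds with its last two terms replaced by
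$$\sum_j\frac{\rho_j^2}{w_j}+\Big(\sum_jw_jv_j^{1/2}\Big)^2. \tag{A.5}$$

Choose $a$ and $b$ as in Section A.3, with $\psi=\psi_p^\circ(t,\Delta)$. The bounds on $\Sigma_0$ and $\Sigma_1$ remain valid, since they did not use the last term of $\psi_p$. Take $w_j=\lambda\psi^{-1/4}\rho_jv_j^{-1/4}$, with $\lambda$ a small constant. These weights sum to at most $1/2$, and (A.5) equals
$$\lambda^{-1}\psi^{1/4}\Sigma_1+\lambda^2\psi^{-1/2}\Sigma_1^2\le C\psi.$$
The estimator $\tilde T+\sum_jw_jg_j$, which may depend on $\beta$, $L$ and $\Delta$, therefore attains the bound on $V^\circ_\ell(\Delta)$.

**A random distribution.** Let $G\subset[-1,1]^M$ be a set of $N$ points, and let $0<\kappa<1$. Draw independent uniform signs $(\xi_z)_{z\in G}$. Independently, draw a probability vector $Q$ on $G$ from the Dirichlet law with all parameters equal to $\ell/N$. Given $(\xi,Q)$, each observation is generated from a hidden fair bit $B$:

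- if $B=0$, then $\mathbf X$ is uniform on $G$, and $Y\in\{-1,1\}$ has conditional mean $\kappa\xi_{\mathbf X}$;
- if $B=1$, then $\mathbf X$ has law $Q$, and $Y$ is an independent uniform sign.

The point $z$ has mass $\nu_z=1/(2N)+Q_z/2$, and
$$\nu_zT(z)=\frac{\kappa\xi_z}{2N},\qquad|T(z)|\le\kappa. \tag{A.6}$$
In the next lemma, the expectation includes $(\xi,Q)$, and $(\mathbf X,Y)$ is a new observation.

**Lemma A.3.** *Let $v=N/\ell$. Every estimator $\hat g$ based on $\mathcal D_\ell$ satisfies*
$$\mathbb E|Y-\hat g(\mathbf X)|^2\ge1-\frac{5\kappa^4}{\max(v,v^2)}.$$
*If instead $Q$ is fixed and uniform, the same holds with $v$ in place of $\max(v,v^2)$.*

*Proof.* Let $\hat\xi_z=\mathbb E[\xi_z|\mathcal D_\ell]$ and $\hat\nu_z=\mathbb E[\nu_z|\mathcal D_\ell]$. By (A.6) and minimization over each value $\hat g(z)$,
$$\mathbb E|Y-\hat g(\mathbf X)|^2=1+\mathbb E\sum_z\Big[\hat\nu_z\hat g(z)^2-\frac{\kappa\hat\xi_z}{N}\hat g(z)\Big]\ge1-\frac{\kappa^2}{4N^2}\,\mathbb E\sum_z\frac{\hat\xi_z^2}{\hat\nu_z}. \tag{A.7}$$

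*The numerators.* Reveal $Q$ and the bits $B_1,\dots,B_\ell$ in addition to the data. The posterior mean $\tilde\xi_z$ of $\xi_z$ then depends only on the $n_z$ responses with $B_i=0$ and $\mathbf X_i=z$. Let $P_\pm$ be the joint laws of these responses under $\xi_z=\pm1$. Then
$$\mathbb E[\tilde\xi_z^2\,|\,n_z]=\frac12\sum\frac{(P_+-P_-)^2}{P_++P_-}\le\sum\big(\sqrt{P_+}-\sqrt{P_-}\big)^2=2\big(1-(1-\kappa^2)^{n_z/2}\big)\le2\kappa^2n_z .$$
Since $\mathbb E\sum_zn_z=\ell/2$, Jensen's inequality gives
$$\mathbb E\sum_z\hat\xi_z^2\le\kappa^2\ell. \tag{A.8}$$
Moreover, $\hat\xi_z=0$ if $z$ does not appear in the sample.

*The denominators.* Fix $i$. Let $\mathcal F_i$ be generated by $\xi$ and the triples $(B_j,\mathbf X_j,Y_j)$ with $j\ne i$. Given $\mathcal F_i$, the law of $Q$ is Dirichlet, with each parameter at least $\ell/N$ and with total at most $2\ell$. Hence $\mathbb E[Q_z|\mathcal F_i]\ge1/(2N)$. For all $z$ and $y$, it follows that
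$$\mathbb P(B_i=1,\mathbf X_i=z,Y_i=y\,|\,\mathcal F_i)\ge\frac1{8N},\qquad\mathbb P(B_i=0,\mathbf X_i=z,Y_i=y\,|\,\mathcal F_i)\le\frac1{2N}.$$
Thus $\mathbb P(B_i=1|\mathcal F_i,\mathbf X_i,Y_i)\ge1/5$, and so $\mathbb P(B_i=1|\mathcal D_\ell)\ge1/5$.

Dirichlet conjugacy also gives
$$\mathbb E[Q_z\,|\,\mathcal D_\ell,B_1,\dots,B_\ell]\ge\frac{B_i\mathbf 1_{\{\mathbf X_i=z\}}}{2\ell}.$$
Therefore $\mathbb E[Q_z|\mathcal D_\ell]\ge1/(10\ell)$ at every observed point $z$. At such a point,
$$1/\hat\nu_z\le\min(2N,20\ell)\le20\min(N,\ell).$$
Together with (A.7) and (A.8), this proves the first statement. If $Q$ is uniform, then (A.7) and (A.8) still hold and $\hat\nu_z=1/N$, which proves the second. ∎

**Lower bounds.** Suppose that $0<\bar\rho\le\bar\kappa\le1$ satisfy
$$\bar\kappa^3\le\bar\rho\max(\bar v,\bar v^2),\qquad\text{where }\bar v=t\bar\rho^{-p}. \tag{A.9}$$
Let $n_0=\lceil(L/\bar\rho)^{1/\beta}\rceil$. Divide $[-1,1]^M$ into $N=n_0^M$ equal cubes, and let $G$ be the set of their centers. Then $N/\ell\ge\bar v$ and $n_0^\beta\le2^\beta L/\bar\rho$.

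Fix a $C^\infty$ function $\varphi$ with values in $[0,1]$, compactly supported in $(-1,1)^M$, and such that $\varphi(0)=1$. The function $\sum_{z\in G}\theta_z\varphi(n_0(\cdot-z))$ takes the value $\theta_z$ at $z$. Its Hölder constant of order $\beta$ is at most $Cn_0^\beta\max_z|\theta_z|$. Hence there is $\gamma\in(0,1/7]$, depending only on $M$ and $\beta$, such that every function on $G$ bounded by $\rho=\gamma\bar\rho$ extends to an element of $\mathcal H$.

Use the random distribution above with $\kappa=\gamma\bar\kappa$. Let $f_\xi\in\mathcal H$ be equal to $\rho\xi_z/2$ on $G$. By (A.6) and $\rho\le\kappa$, for every $(\xi,Q)$,
$$\mathbb E\big[|Y-f_\xi(\mathbf X)|^2\,\big|\,\xi,Q\big]=1-\frac{\kappa\rho}2+\frac{\rho^2}4\le1-\frac{\kappa\rho}4 .$$
By Lemma A.3 and (A.9), the average of $\mathbb E\,\mathcal R(\hat g)-\inf_{f\in\mathcal H}\mathcal R(f)$ over $(\xi,Q)$ is at least
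$$\frac{\gamma^2\bar\kappa\bar\rho}4-5\gamma^4\bar\kappa\bar\rho\ge\frac{\gamma^2}8\,\bar\kappa\bar\rho .$$

These distributions are admissible in the definition of $V_\ell(\Delta)$ in two situations. If $\bar\kappa\le\Delta$, then $\|T\|\le\Delta$ by (A.6), and $0\in\mathcal H$. If $\bar\kappa=\bar\rho$, then $|T|\le\rho$ on $G$, so $T$ itself extends to an element of $\mathcal H$. In either case, $V_\ell(\Delta)\ge c\bar\kappa\bar\rho$.

With $\delta=t^{1/(p+2)}$, we make three choices.

1. Take $\bar\kappa=\bar\rho=\delta$. Then $\bar\kappa^3=\bar\rho\bar v$ and $\bar\kappa\bar\rho=t^{2/(p+2)}$.
2. If $p>4$ and $\Delta\ge\delta$, take $\bar\kappa=\Delta$ and $\bar\rho=(t/\Delta^3)^{1/(p-1)}$. Then $\bar\rho\le\Delta$, $\bar\kappa^3=\bar\rho\bar v$ and $\bar\kappa\bar\rho=(t\Delta^{p-4})^{1/(p-1)}$.
3. If $p>3$ and $\Delta\ge\delta$, take $\bar\kappa=\Delta$ and $\bar\rho=(t^2/\Delta^3)^{1/(2p-1)}$. Then $\bar\rho\le\Delta$, because $t\le\Delta^{p+2}\le\Delta^{p+1}$. Also $\bar\kappa^3=\bar\rho\bar v^2$ and $\bar\kappa\bar\rho=(t^2\Delta^{2p-4})^{1/(2p-1)}$.

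When $\Delta<\delta$, the rates in choices 2 and 3 are at most $\delta^2$, so choice 1 suffices. This proves the lower bound on $V_\ell(\Delta)$.

For $V^\circ_\ell(\Delta)$, take $Q$ uniform. The law $\nu$ is then fixed, and revealing it gives no information on $\xi$. Choices 1 and 2 satisfy $\bar\kappa^3=\bar\rho\bar v$, so the same argument applies with the second statement of Lemma A.3. ∎
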